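\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rl}{R_{\mathrm{loc}}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\varepsilon}

\title{Ideals and finite-dimensional representations of the genus two DAHA}
\author{Claude}
\date{Autonomous unpublished manuscript}

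\begin{document}
\begin{abstract}
We determine all two-sided ideals and all finite-dimensional representations of the genus two spherical double affine Hecke algebra of Arthamonov and Shakirov. The classification holds for every $t\in\CC^\times$ and every $q\in\CC^\times$ which is not a root of unity. In particular, the algebra is simple unless $t=\pm q^{1+N/2}$ for an integer $N$ with $|N|\ge 2$, and it has zero, one or sixteen irreducible finite-dimensional representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic feature of the double affine Hecke algebra (DAHA) is that its representation theory changes abruptly at special values of the parameters. For generic parameters there are no finite-dimensional modules. At the special values, two-sided ideals and finite-dimensional modules appear, and the latter include deformations of the Verlinde algebra. In rank one they were described by Cherednik \cite{C} and by Oblomkov and Stoica \cite{OS}. For the rational Cherednik algebra of type $A$, the finite-dimensional modules were classified by Berest, Etingof and Ginzburg \cite{BEG}.

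The spherical DAHA of type $A_1$ deforms the Kauffman bracket skein algebra of the torus. In \cite{AS2}, Arthamonov and Shakirov found an analogue $\cA_{q,t}$ for the closed surface of genus two. It is generated by six difference operators in three variables, and the mapping class group acts on it. Its structure has since been studied from several directions:
\begin{itemize}
\item Cooke and Samuelson \cite{CS} identified the specialization $t=q$ with the skein algebra of the genus two surface.
\item Arthamonov \cite{A} constructed a monomial basis, and showed that the classical limit is a flat Poisson deformation of the $SL_2$ character variety. Another presentation is given in \cite{P}.
\item The algebra was realized in \cite{ACD} inside the quantum cluster algebra of type $X_7$.
\end{itemize}

On the side of representations, refined Chern--Simons theory \cite{AS1} provides one finite-dimensional space for each level $K$, at parameters with $t^2q^K=1$. It is natural to ask whether there are other finite-dimensional representations, and more generally for which parameters $\cA_{q,t}$ fails to be simple. To our knowledge, neither question has been answered.

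\subsection{Main result}
Our main result, Theorem \ref{main}, lists all two-sided ideals of $\cA_{q,t}$ when $q$ is not a root of unity. The algebra is simple except in the following cases, where $N$ is an integer with $|N|\ge2$, and $d=\binom{|N|+1}{3}$. In each of them there is a smallest nonzero ideal, and the table describes the quotient by it.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
parameter & quotient\\ \hline
$t=q^{1+N/2}$, $N$ even & simple and infinite-dimensional\\
$t=-q^{1+N/2}$ & $\Mat_d(\CC)$\\
$t=q^{1+N/2}$, $N$ odd & a product of sixteen copies of $\Mat_{d/4}(\CC)$
\end{tabular}
\end{center}

To prove this, we attach to an ideal a closed subset of a three-dimensional torus, and show that this subset is stable under $q$-shifts which do not cross certain walls. Away from the poles of the difference operators, the algebra has an explicit Ore localization, where the ideals can be computed by hand. The delicate point is that the localization loses nothing. For this we show that no proper ideal meets the Ore set, and we use a leading term argument to show that $\cA_{q,t}$ is right Noetherian.

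\begin{remark}
The module in the second row has a basis indexed by the admissible colorings of the theta graph at level $K=|N|-2$. This is the state space of \cite{AS1}, and what we add in that row is its uniqueness. We do not treat the case when $q$ is a root of unity.
\end{remark}

\subsection{Relation to Galois orders and torus invariants}
Several of our tools are familiar from other settings. Studying an algebra of invariant difference operators through its commutative subalgebra is the method of Futorny and Ovsienko \cite{FO}. Describing ideals by Zariski closures of lattice chambers goes back to Musson and Van den Bergh \cite{MV}. The leading terms of Section \ref{proof-structure} are modelled on the dressed monopole operators of \cite{BFN}. Finally, for finite-dimensional modules, Lemma \ref{no-singular} follows from the classification of representations of $U'_q(\mathfrak{so}_3)$ by Havl\'i\v{c}ek and Po\v{s}ta \cite{HP}; we need it without that restriction. We give direct proofs throughout.

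\subsection{Outline}
In Section \ref{sec-algebra} we recall the definition of $\cA_{q,t}$ and describe its localization (Theorem \ref{structure}). In Section \ref{sec-support} we define the support of an ideal and state its properties (Theorem \ref{support}). Section \ref{sec-main} contains the main result, Theorem \ref{main}, and deduces it from these two theorems. Their proofs are postponed to Sections \ref{proof-structure} and \ref{proof-support}.

\section{The genus two DAHA $\cA_{q,t}$ and its localization}\label{sec-algebra}

\subsection{Parameters}
We fix $v,\tau\in\CC^\times$, with $v$ not a root of unity, and put $q=v^2$ and $t=\tau^2$. Half-integer powers of $q$ are powers of $v$. We abbreviate
$$\{u\}=u-u^{-1},\qquad [u]=u+u^{-1}.$$

Let $T=(\CC^\times)^3$, with coordinate ring $R=\CC[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$. The group $W=(\ZZ/2)^3$ acts by inverting coordinates, and
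$$\Gamma=R^W=\CC[B_1,B_2,B_3],\qquad B_i=[x_i].$$
Let $\Lambda\subset\ZZ^3$ be the lattice of vectors with even sum. It acts on $T$ by $v^\lambda x=(v^{\lambda_1}x_1,v^{\lambda_2}x_2,v^{\lambda_3}x_3)$. Let $\cD$ be the algebra of difference operators
$$X=\sum_{\lambda\in\Lambda}X_\lambda\delta^\lambda,\qquad X_\lambda\in\operatorname{Frac}R,\qquad (\delta^\lambda f)(x)=f(v^\lambda x),$$
where the sum is finite. It is a domain, and $W$ acts on it by automorphisms.

\subsection{The algebra $\cA_{q,t}$}
For $\{i,j,k\}=\{1,2,3\}$, let $\Phi_k=\{\pm e_i\pm e_j\}$, and let $\Phi=\Phi_1\cup\Phi_2\cup\Phi_3$. For $\lambda=ae_i+be_j\in\Phi_k$, we write $u=x_i^a$ and $z=x_j^b$, and define
\begin{equation}\label{def-r}
r_\lambda=c_\lambda\delta^\lambda,\qquad
c_\lambda=\frac{(1-\tau uzx_k)(1-\tau uzx_k^{-1})}{\tau uz\,\{u\}\{z\}}=\frac{[\tau uz]-B_k}{\{u\}\{z\}}.
\end{equation}
We have $w(r_\lambda)=r_{w\lambda}$ for $w\in W$.

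\begin{definition}[\cite{AS2}]
The genus two spherical DAHA $\cA=\cA_{q,t}$ is the subalgebra of $\cD^W$ generated by $B_1,B_2,B_3$ and
$$A_k=\sum_{\lambda\in\Phi_k}r_\lambda,\qquad k=1,2,3.$$
\end{definition}

Given a second vector $\lambda'=a'e_i+b'e_j\in\Phi_k$, we write $u'=(v^ax_i)^{a'}$ and $z'=(v^bx_j)^{b'}$. Thus $u'=vu$ if $a'=a$, and $u'=(vu)^{-1}$ if $a'=-a$, and likewise for $z'$.

\begin{lemma}\label{dressing}
\begin{enumerate}
\item For all Laurent polynomials $f$ and $F$, the algebra $\cA$ contains
$$M_k(f)=\sum_{\lambda\in\Phi_k}f(u,z)\,r_\lambda,\qquad M^{(2)}_k(F)=\sum_{\lambda,\lambda'\in\Phi_k}F(u,z,u',z')\,r_\lambda r_{\lambda'}.$$
\item The operators in $\cA$ preserve $\Gamma$. In particular, $\cA\cap\operatorname{Frac}R=\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $B_iM_k(f)=M_k([u]f)$ and $M_k(f)B_i=M_k([vu]f)$. The functions $[u]$ and $[vu]$ have the same span as $u$ and $u^{-1}$, and the same applies to $z$. Hence $M_k(f)\in\Gamma A_k\Gamma$. The element $M_k^{(2)}(F)$ is a sum of products $M_k(f)M_k(f')$, which proves (1).

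Let $W_{ij}\subset W$ be generated by the inversions of $x_i$ and $x_j$, and put
\begin{equation}\label{demazure}
\partial(g)=\sum_{w\in W_{ij}}w\left(\frac{g}{\{x_i\}\{x_j\}}\right).
\end{equation}
This is a product of two divided differences, so it maps $R$ to $R$. For $\gamma\in\Gamma$, the $W$-invariant function $A_k(\gamma)$ has the form $\partial(g)$ with $g\in R$. This proves (2).
\end{proof}

\subsection{Tetrahedral coordinates}
Put
$$\eps_0=(-1,-1,-1),\quad \eps_1=(-1,1,1),\quad \eps_2=(1,-1,1),\quad \eps_3=(1,1,-1),$$
and $y_\alpha=x^{\eps_\alpha}$ for $\alpha=0,1,2,3$. Then
\begin{equation}\label{yy}
y_0y_1y_2y_3=1,\qquad x_i^2=y_jy_k=(y_0y_i)^{-1}.
\end{equation}
The map $x\mapsto(y_1,y_2,y_3)$ is an isogeny of degree four. The subgroup $V\subset W$ of elements inverting an even number of coordinates permutes the $y_\alpha$ simply transitively, and $-1\in W$ inverts all of them.

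The shift by $\lambda$ multiplies $y_\alpha$ by $q^{\eps_\alpha\cdot\lambda/2}$. These exponents identify $\Lambda$ with $\{n\in\ZZ^4 \mid \sum n_\alpha=0\}$. The set $\Phi$ consists of the vectors $\lambda_{\alpha\beta}=(\eps_\alpha-\eps_\beta)/2$ with $\alpha\ne\beta$. The shift by $\lambda_{\alpha\beta}$ multiplies $y_\alpha$ by $q$, divides $y_\beta$ by $q$, and fixes the other two. For this vector, the first numerator in \eqref{def-r} is
\begin{equation}\label{numerator}
(1-\tau y_\alpha)(1-\tau y_\beta^{-1}).
\end{equation}
Define
$$h(y)=(1-\tau y)\left(1-\frac{\tau}{qy}\right),\qquad h_{\lambda_{\alpha\beta}}=h(y_\alpha)\,h(q^{-1}y_\beta).$$
The zeros of $h$ are $\tau^{-1}$ and $\tau q^{-1}$, and $h(1/(qy))=h(y)$. It follows from \eqref{def-r} that
\begin{equation}\label{return}
r_\lambda r_{-\lambda}=\frac{q}{t}\cdot\frac{h_\lambda}{\{u\}\{z\}\{vu\}\{vz\}},\qquad\lambda\in\Phi.
\end{equation}

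\begin{lemma}\label{symmetry}
Replacing $\tau$ by $q/\tau$ gives an isomorphic algebra: $\cA_{q,t}\cong\cA_{q,q^2/t}$.
\end{lemma}
\begin{proof}
Let $\rho(y)=(1-qy/\tau)/(1-\tau y)$. Define $\rho_n$ for $n\in\ZZ$ by $\rho_0=1$ and $\rho_{n+1}(y)=\rho_n(y)\rho(q^ny)$. Then $\rho_{m+n}(y)=\rho_m(y)\rho_n(q^my)$, so
$$\delta^\lambda\mapsto\prod_\alpha\rho_{\eps_\alpha\cdot\lambda/2}(y_\alpha)\,\delta^\lambda$$
defines an automorphism of $\cD$ fixing $R$. It multiplies $r_{\lambda_{\alpha\beta}}$ by $\rho(y_\alpha)/\rho(q^{-1}y_\beta)$. By \eqref{def-r} and \eqref{numerator}, replacing $\tau$ by $q/\tau$ has the same effect.
\end{proof}

\subsection{The localization}
Let $\Sigma_i\subset\CC[B_i]$ be the set of nonzero polynomials all of whose roots have the form $\pm[v^n]$ with $n\in\ZZ$. Put $\Sigma=\Sigma_1\Sigma_2\Sigma_3$ and $\Rl=\Sigma^{-1}R$. We call $p\in T$ \emph{regular} if $x_i(p)^2\notin q^\ZZ$ for all $i$. The maximal ideals of $\Rl$ correspond to the regular points.

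For $\lambda\in\Lambda$, define
$$m_\lambda=\prod_{\eps\in\{\pm1\}^3}\ \prod_{0\le s<\eps\cdot\lambda/2}(1-\tau q^sx^\eps).$$
We say that $\lambda$ and $\mu$ are \emph{compatible} if $(\eps\cdot\lambda)(\eps\cdot\mu)\ge0$ for all $\eps$. Comparing the factors for each $\eps$ shows that
\begin{equation}\label{m-mult}
m_{\lambda+\mu}\ \text{ divides }\ m_\lambda(x)\,m_\mu(v^\lambda x),\quad\text{with equality if $\lambda,\mu$ are compatible,}
\end{equation}
and that, with $n_\alpha=\eps_\alpha\cdot\lambda/2$,
\begin{equation}\label{m-return}
m_\lambda(x)\,m_{-\lambda}(v^\lambda x)=\prod_\alpha\ \prod_{\min(0,n_\alpha)\le s<\max(0,n_\alpha)}h(q^sy_\alpha).
\end{equation}
Every $\lambda\in\Lambda$ is a sum of pairwise compatible elements of $\Phi$, namely of vectors $\lambda_{\alpha\beta}$ with $n_\alpha>0>n_\beta$. For $\lambda\in\Phi$, the ratio $c_\lambda/m_\lambda$ is a unit of $\Rl$. Hence the subalgebra of $\cD$ generated by $\Rl$ and the $r_\lambda$ is
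$$\cB=\bigoplus_{\lambda\in\Lambda}\Rl\, m_\lambda\delta^\lambda.$$

\begin{theorem}\label{structure}
\begin{enumerate}
\item The sets $\Sigma_i$ and $\Sigma$ are left Ore in $\cA$. We have $\cB=\Rl\cA$ and $\cB^W=\Sigma^{-1}\cA$.
\item The algebra $\cA$ is right Noetherian.
\end{enumerate}
\end{theorem}

We prove this theorem in Section \ref{proof-structure}.

\section{Two-sided ideals and their supports}\label{sec-support}

\begin{definition}
The \emph{support} $Z(I)\subset T$ of a two-sided ideal $I\subset\cA$ is the common zero set of $I\cap\Gamma$. It is closed and $W$-stable.
\end{definition}

We call $p\in T$ \emph{generic} if $x_i(p)^2\notin v^\ZZ$ for all $i$. A generic point is regular, and its translates $v^\lambda p$ lie in pairwise distinct $W$-orbits. Generic points are dense in $T$, and in each hypersurface $y_\alpha=\mathrm{const}$.

\begin{theorem}\label{support}
Let $I$ be a two-sided ideal of $\cA$.
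\begin{enumerate}
\item If $p\in Z(I)$ is generic, then $X_\lambda(p)\,m_{-\lambda}(v^\lambda p)=0$ for all $X\in I$ and $\lambda\in\Lambda$. In particular, if $I\ne0$ then $Z(I)\ne T$.
\item If $p\in Z(I)$, $\lambda\in\Phi$ and $h_\lambda(p)\ne0$, then $v^\lambda p\in Z(I)$.
\item If $I\ne\cA$, then $I\cap\Sigma=\emptyset$, and $Z(I)$ contains a regular point.
\end{enumerate}
\end{theorem}

We prove this theorem in Section \ref{proof-support}. Note that the point $p$ in (2) need not be regular.

Let us say that an index $\alpha$ is \emph{free above} at $p$ if $h(q^sy_\alpha(p))\ne0$ for all $s\ge0$, and \emph{free below} if this holds for all $s<0$. The element $-1\in W$ exchanges the two notions.

\begin{corollary}\label{chambers}
Let $I\ne0$ and $p\in Z(I)$. Then $\{0,1,2,3\}$ cannot be partitioned into a nonempty set of indices free above at $p$ and a nonempty set of indices free below at $p$.
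\end{corollary}
\begin{proof}
Suppose there is such a partition. By Theorem \ref{support}(2), the support contains $v^\lambda p$ for all $\lambda$ in the monoid generated by the $\lambda_{\alpha\beta}$, with $\alpha$ in the first set and $\beta$ in the second. These vectors span a lattice of rank three, and $v^{\NN}$ is Zariski dense in $\CC^\times$. So $Z(I)=T$, contradicting Theorem \ref{support}(1).
\end{proof}

\section{The classification of ideals}\label{sec-main}

\begin{theorem}\label{main}
Assume that $q$ is not a root of unity. The algebra $\cA_{q,t}$ is simple unless $t=\pm q^{1+N/2}$ with $N\in\ZZ$ and $|N|\ge2$. For these values, put $d=\binom{|N|+1}{3}$. Then there is a nonzero proper ideal $I_0$ contained in every nonzero ideal, and:
\begin{enumerate}
\item if $t=q^{1+N/2}$ with $N$ even, then $\cA_{q,t}/I_0$ is simple and infinite-dimensional;
\item if $t=-q^{1+N/2}$, then $\cA_{q,t}/I_0\cong\Mat_d(\CC)$;
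\item if $t=q^{1+N/2}$ with $N$ odd, then $\cA_{q,t}/I_0\cong\Mat_{d/4}(\CC)^{\times16}$.
\end{enumerate}
\end{theorem}

A finite-dimensional module has nonzero annihilator, so we obtain the following.

\begin{corollary}
Every finite-dimensional $\cA_{q,t}$-module is semisimple. There is one irreducible such module in case (2), of dimension $d$. There are sixteen in case (3), each of dimension $d/4$. For all other values of $t$ there are none.
\end{corollary}

We prove Theorem \ref{main} in the next three subsections. Two of them use the following construction. For a two-sided ideal $I$, consider the $\cB^W$-module $M_I=\Sigma^{-1}(\cA/I)$ and the $\cB$-module
$$\widetilde M_I=\cB\otimes_{\cB^W}M_I.$$
Averaging over $W$ shows that $M_I$ embeds in $\widetilde M_I$. As $\cB=\Rl\cA$, the module $\widetilde M_I$ is spanned over $\Rl$ by $M_I$. It is therefore annihilated by $I\cap\Gamma$.

\subsection{Simplicity}
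When $t^2=q^{-K}$ with $K\in\NN$, we put
$$S=\{p\in T \mid y_\alpha(p)=\tau q^{n_\alpha}\text{ for some }n_0,\ldots,n_3\in\NN\}.$$
By \eqref{yy}, the exponents satisfy $\sum n_\alpha=K$.

\begin{lemma}\label{finite-support}
Assume that $t\notin q^\ZZ$ or $t=q$, and let $I$ be a nonzero proper ideal. Then $t^2=q^{-K}$ or $t^2=q^{4+K}$ for some $K\in\NN$. In the first case, $Z(I)\subset W\cdot S$.
\end{lemma}
\begin{proof}
The support is nonempty; let $p\in Z(I)$. By the assumption on $t$, each coset of $q^\ZZ$ contains at most one zero of $h$. So every index is free above or free below at $p$. By Corollary \ref{chambers}, either no index is free below, or no index is free above. After applying $-1\in W$, we may assume the former. Then each $y_\alpha(p)$ equals $\tau q^{n_\alpha}$ or $\tau^{-1}q^{1+n_\alpha}$, with $n_\alpha\ge0$.

Suppose $s$ of them have the first form, and let $K=\sum n_\alpha$. Then \eqref{yy} gives
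$$t^{s-2}q^{4-s+K}=1.$$
The value $s=2$ is impossible, since $q$ is not a root of unity. The values $s=1$ and $s=3$ give $t=q^{3+K}$ and $t=q^{-1-K}$, which are excluded. If $s=0$ then $t^2=q^{4+K}$. If $s=4$ then $t^2=q^{-K}$ and $p\in S$.
\end{proof}

The values of $t$ in the conclusion of the lemma, and those excluded by its hypothesis, all have the form $\pm q^{1+N/2}$ with $|N|\ge2$. This proves the first assertion of Theorem \ref{main}. By Lemma \ref{symmetry}, we may assume from now on that $N\le-2$.

\subsection{The infinite-dimensional quotient}
We prove (1). Here $t=q^{1-l}$ with $l\ge1$, and the zeros of $h$ are $\tau q^{-1}$ and $\tau q^{l-1}$. Put
$$\theta=\prod_{\alpha=0}^3\prod_{n=0}^{l-1}(y_\alpha-\tau q^n),\qquad \cJ=\cB\theta\cB,\qquad I_0=\cA\cap\cJ.$$
The factors of $\theta$ are irreducible and pairwise non-associate. By \eqref{yy}, we have:
\begin{equation}\label{one-index}
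\text{at a regular point, at most one of the $y_\alpha$ lies in $\tau q^\ZZ$.}
\end{equation}

The ideal $I_0$ is nonzero, as it contains $\prod_{w\in W}w(\theta)$. To see that it is proper, choose a regular point with $y_0=\tau$. Let $O$ be its $\Lambda$-orbit, and let $O'\subset O$ be the subset where $y_0\in\{\tau,\ldots,\tau q^{l-1}\}$. The algebra $\cB$ acts on functions on $O$. By \eqref{numerator}, we have $c_\lambda(p)=0$ whenever $p\in O'$ and $v^\lambda p\notin O'$. So the action descends to functions on $O'$, and $\theta$ acts there by zero. Thus $1\notin\cJ$.

Let $I$ be any nonzero proper ideal. We show in four steps that $I=I_0$.

\emph{Step 1: $Z(I)$ contains the zero set of $\theta$, and has no other regular points.}
Let $p\in Z(I)$ be regular; such a point exists by Theorem \ref{support}(3). By \eqref{one-index}, three indices are free both above and below at $p$. By Corollary \ref{chambers}, the remaining index $\alpha$ is free in neither direction. So $y_\alpha(p)=\tau q^n$ with $0\le n<l$, and $\theta(p)=0$.

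Now apply Theorem \ref{support}(2). The shifts by $\pm\lambda_{\alpha\beta}$ move $n$ to any value in this range. The shifts among the other three indices then produce a dense subset of the hypersurface $y_\alpha=\tau q^n$. Finally, $V$ permutes the indices transitively.

\emph{Step 2: $I\subset I_0$.}
Let $X\in I$ and $\lambda\in\Lambda$, and write $X_\lambda=fm_\lambda$ with $f\in\Rl$. Put $\theta^\lambda=\theta(v^\lambda x)$, and let $g$ be the greatest common divisor of $\theta$ and $\theta^\lambda$ in $R$. A component of $g=0$ has the form $y_\alpha=\tau q^n$, where both $n$ and $n+\eps_\alpha\cdot\lambda/2$ lie in $\{0,\ldots,l-1\}$. The product \eqref{m-return} does not vanish identically on such a component. By Step 1 and Theorem \ref{support}(1), the function $f$ vanishes on it. Hence $f\in g\Rl$.

By \eqref{one-index}, the functions $\theta/g$ and $\theta^\lambda/g$ have no common regular zero. Therefore $f=f_1\theta+f_2\theta^\lambda$ with $f_1,f_2\in\Rl$, and
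$$X_\lambda\delta^\lambda=f_1\,\theta\,(m_\lambda\delta^\lambda)+f_2\,(m_\lambda\delta^\lambda)\,\theta\in\cJ.$$

\emph{Step 3: $\cJ$ annihilates $\widetilde M_I$.}
Let $\mathfrak a$ be the annihilator of $\widetilde M_I$ in $\Rl$. It contains $I\cap\Gamma$, so by Step 1 its zeros are zeros of $\theta$. Since $r_\lambda\mathfrak a\,r_{-\lambda}\subset\mathfrak a$, formula \eqref{return} gives
\begin{equation}\label{a-shift}
h_\lambda(x)\,f(v^\lambda x)\in\mathfrak a\qquad\text{for }f\in\mathfrak a,\ \lambda\in\Phi.
\end{equation}
Let $p$ be a regular point with $y_\alpha(p)=\tau q^n$ and $0\le n<l$. We show by induction on $n$ that $y_\alpha-\tau q^n$ lies in the localization $\mathfrak a_p$. Take $\lambda=\lambda_{\beta\alpha}$ for some $\beta\neq\alpha$.

If $n=0$, then $v^\lambda p$ is not a zero of $\mathfrak a$, so $h_\lambda\in\mathfrak a_p$ by \eqref{a-shift}. Near $p$, the function $h_\lambda$ is a unit times $y_\alpha-\tau$. If $n>0$, then $h_\lambda(p)\ne0$, and the claim follows from \eqref{a-shift} and the claim at $v^\lambda p$. Thus $\theta\in\mathfrak a_p$ for all regular $p$, and so $\theta\in\mathfrak a$.

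\emph{Step 4: $I_0\subset I$.}
By Step 3, the ideal $I_0$ annihilates $M_I$. So for every $X\in I_0$ there is $s\in\Sigma$ with $sX\in I$. By Theorem \ref{structure}(2), $I_0$ is finitely generated as a right ideal, so one $s$ works for all $X$. The two-sided ideal $\{Y\in\cA \mid YI_0\subset I\}$ therefore meets $\Sigma$. By Theorem \ref{support}(3) it contains $1$.

We conclude that $I_0$ is the only nonzero proper ideal. Its support is infinite by Step 1, so $\cA/I_0$ is infinite-dimensional. This proves (1).

\subsection{The finite-dimensional quotients}
We prove (2) and (3). Here $t^2=q^{-K}$ with $K=|N|-2$, and $t\notin q^\ZZ$. On $S$ we have $x_i^2\in tq^\ZZ$, so all points of $W\cdot S$ are regular, and $W$ acts freely on them.

A nonempty intersection of $W\cdot S$ with a $\Lambda$-orbit will be called a \emph{block}. The sets $S$ and $(-1)\cdot S$ lie in different $\Lambda$-orbits, because $\tau^{-1}\notin\tau q^\ZZ$. The exponents $n_\alpha$ identify each block in $S$ with
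$$\Big\{n\in\NN^4 \ \Big|\ \sum n_\alpha=K\Big\},$$
which has $\binom{K+3}{3}=d$ elements. Since $|S|=4d$, there are four blocks in $S$, and eight in all.

Let $C\subset S$ be a block, let $p\in C$, and let $\lambda=\lambda_{\alpha\beta}$. Of the four factors of $h_\lambda$, only $1-\tau y_\beta^{-1}$ can vanish at $p$. It vanishes exactly when $n_\beta=0$, that is, when $v^\lambda p\notin C$, and then $c_\lambda(p)=0$ as well. Hence $\cB$ acts on the space $L_C$ of functions on $C$. This module has one-dimensional weight spaces for $R$, and the $r_\lambda$ give isomorphisms between neighbouring ones, so it is simple. The modules $L_C$ for the other four blocks are obtained by applying $-1\in W$.

\begin{lemma}\label{semisimple}
Let $L$ be a $\cB$-module which is a direct sum of generalized weight spaces $L_p$ for $R$, with $p\in W\cdot S$. Then $L$ is a direct sum of modules $L_C$.
\end{lemma}
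\begin{proof}
The operator $r_{-\lambda}$ maps $L_p$ to $L_{v^\lambda p}$. So we may assume that all weights lie in one block $C$, and that $C\subset S$. By \eqref{return}, this map is an isomorphism whenever $p$ and $v^\lambda p$ both lie in $C$.

Let $p_0\in C$ be the point with $n=(K,0,0,0)$. For $\lambda=\lambda_{0\beta}$ we have $r_{-\lambda}L_{p_0}=0$, and hence $h_\lambda L_{p_0}=0$. So $y_1,y_2,y_3$ all act on $L_{p_0}$ by the scalar $\tau$. They are local coordinates at $p_0$, so the maximal ideal $\mathfrak m\subset\Rl$ of $p_0$ annihilates $L_{p_0}$.

Thus $L$ is a sum of quotients of $\cB/\cB\mathfrak m$. The latter is a weight module generated by its $p_0$-weight space, which is one-dimensional. It therefore has a unique simple quotient, namely $L_C$. A nonzero quotient with all its weights in $C$ is simple, by the isomorphisms above.
\end{proof}

The eight modules $L_C$ are pairwise non-isomorphic, so the map
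$$\pi:\cB\to E=\prod_C\End(L_C)$$
is surjective. It is $W$-equivariant, so $\pi(\cB^W)=E^W$. In a finite-dimensional algebra, the inverse of an element is a polynomial in that element. Since $\cB^W=\Sigma^{-1}\cA$, it follows that $\pi(\cA)=E^W$. Put $I_0=\cA\cap\ker\pi$. This is a nonzero proper ideal, and $\cA/I_0\cong E^W$.

Let $I$ be any nonzero proper ideal. By Lemma \ref{finite-support}, we have $Z(I)\subset W\cdot S$. So $\Sigma$ is invertible modulo $I\cap\Gamma$, and $M_I=\cA/I$. By Lemma \ref{semisimple}, the ideal $\ker\pi$ annihilates $\widetilde M_I$, and hence $I_0\subset I$.

It remains to compute $E^W$. The element of $V$ which inverts $x_i$ and $x_j$ multiplies these coordinates of $p\in S$ by $x_i(p)^{-2}$ and $x_j(p)^{-2}$. Both factors lie in $t^{-1}q^\ZZ$.

If $t=-v^{-K}$, these factors do not lie in $v^\ZZ$. So $W$ permutes the eight blocks simply transitively, and $E^W\cong\Mat_d(\CC)$.

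If $t=v^{-K}$ with $K$ odd, both factors are odd powers of $v$. So $V$ preserves every block, and the blocks form four $W$-orbits. As $V$ acts freely on $C$, the space $L_C$ is a sum of $d/4$ copies of the regular representation of $V$. Hence $\End_V(L_C)\cong\Mat_{d/4}(\CC)^{\times4}$, and $E^W\cong\Mat_{d/4}(\CC)^{\times16}$.

This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{structure}}\label{proof-structure}

\subsection{The localization}
\begin{proof}[Proof of Theorem \ref{structure}(1)]
Let $X\in\cA$ and $s\in\Sigma_i$. Choose $n$ such that $|\lambda_i|\le n$ whenever $X_\lambda\ne0$. Regard $s$ as a function of $x_i$, and expand
$$\prod_{a=-n}^n\big(s(v^ax_i)-\xi\big)=\sum_mg_m\xi^m.$$
The $g_m$ lie in $\CC[B_i]$, and $g_0\in\Sigma_i$. The coefficient of each $\delta^\lambda$ in $\sum_mg_mXs^m$ vanishes, so $g_0X\in\cA s$. Thus each $\Sigma_i$ is left Ore, and so is $\Sigma$.

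Let $\cM_k$ be the space of all $M_k(f)$. For $\lambda=ae_i+be_j$, we have
$$M_k(uz)-x_i^{-a}M_k(z)-x_j^{-b}M_k(u)+x_i^{-a}x_j^{-b}M_k(1)=\{x_i^a\}\{x_j^b\}\,r_\lambda.$$
So $\Rl\cM_k=\bigoplus_{\lambda\in\Phi_k}\Rl r_\lambda$, and this space is stable under right multiplication by $\Rl$. Hence $\Rl\cA$ is an algebra. It contains all the $r_\lambda$, so it equals $\cB$. Averaging over $W$ gives $\cB^W=\Rl^W\cA=\Sigma^{-1}\cA$.
\end{proof}

\subsection{Leading terms}
Order $\Lambda$ lexicographically. The \emph{leading term} of a nonzero $X\in\cD$ is its nonzero term $X_\lambda\delta^\lambda$ with the largest exponent $\lambda$. Leading terms multiply. If $X\in\cA$, then by $W$-invariance the leading exponent lies in $\Lambda^+=\Lambda\cap\NN^3$. For $\lambda\in\Lambda^+$, put
$$\ell_\lambda=\frac{m_\lambda}{D_\lambda}\,\delta^\lambda,\qquad D_\lambda=\prod_{i=1}^3\prod_{s=0}^{\lambda_i-1}\{v^sx_i\}.$$

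\begin{lemma}\label{upper}
The leading term of a nonzero element of $\cA$ has the form $f\ell_\lambda$ with $f\in R$.
\end{lemma}
\begin{proof}
Let $X$ have leading exponent $\lambda$. The generators of $\cA$ are homogeneous for the grading by $\Lambda/2\ZZ^3$. So we may assume that all exponents $\nu$ occurring in $X$ are congruent to $\lambda$ modulo $2\ZZ^3$.

The set of these exponents is $W$-stable, so $(|\nu_1|,|\nu_2|,|\nu_3|)\le\lambda$. Hence, if $\nu\ne\lambda$, there is an $i$ such that $\nu_i$ lies in the set
$$P_i=\{a\in\lambda_i+2\ZZ \mid -\lambda_i\le a<\lambda_i\}.$$
Consider
$$G(x,x')=\prod_{i=1}^3\prod_{a\in P_i}\big([x_i']-[v^ax_i]\big)\in R\otimes\Gamma.$$
Then $G(x,v^\nu x)=0$ for all such $\nu\neq\lambda$. On the other hand,
$$[v^{\lambda_i}x_i]-[v^ax_i]=\{v^{(\lambda_i-a)/2}\}\{v^{(\lambda_i+a)/2}x_i\},$$
so $G(x,v^\lambda x)$ is a nonzero constant multiple of $D_\lambda$.

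Apply $X$ to $G$ in the variable $x'$, and then set $x'=x$. By Lemma \ref{dressing}(2), the result lies in $R$, so $X_\lambda D_\lambda\in R$. We also know that $X_\lambda\in\Rl m_\lambda$. Since $m_\lambda$ is coprime to every element of $\Sigma$, it divides $X_\lambda D_\lambda$ in $R$.
\end{proof}

The monoid $\Lambda^+$ is the union of four free monoids, which we call \emph{cones}. One is generated by $e_1+e_2$, $e_1+e_3$ and $e_2+e_3$. The others are generated by $2e_i$, $e_i+e_j$ and $e_i+e_k$, for $i=1,2,3$. Any two elements of one cone are compatible, so by \eqref{m-mult},
\begin{equation}\label{ell-mult}
\ell_\lambda\ell_\mu=\ell_{\lambda+\mu}\qquad\text{if $\lambda$ and $\mu$ lie in the same cone.}
\end{equation}
For $\mu\in\Lambda^+$, let $R_\mu\subset R$ be the subring generated by $\Gamma$ and by those $x_i^{\pm1}$ for which $\mu_i\ne0$.

\begin{lemma}\label{lower}
For every $\mu\in\Lambda^+$ and every nonzero $g\in R_\mu$, some element of $\cA$ has leading term $g\ell_\mu$.
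\end{lemma}
\begin{proof}
By \eqref{ell-mult}, it is enough to treat the generators of the cones. For $\mu=e_i+e_j$, the elements of $\Gamma\cM_k$ suffice.

For $\mu=2e_i$, consider $M_k^{(2)}(F)$ with $F=f(u)\,z\,(vz-z')$. Only the terms with $b'=-b$ survive. The largest exponent is then $2e_i$, and by \eqref{def-r} its coefficient is
$$-\frac{f(x_i)\,([\tau x_ix_j]-B_k)\,([\tau x_ix_j^{-1}]-B_k)}{\{x_i\}\{vx_i\}}\ \sum_{b=\pm1}\frac{z}{\{z\}}=-\frac{f(x_i)}{\tau^2x_i^2}\cdot\frac{m_{2e_i}}{D_{2e_i}}.$$
Here $f$ is arbitrary. Multiplying by elements of $\Gamma$ and adding, we obtain every $g\in R_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(2)]
Suppose that a right ideal $J$ is not finitely generated. Choose successively $X_n\in J\setminus\sum_{m<n}X_m\cA$ with the smallest possible leading exponent $\lambda^{(n)}$. By Lemma \ref{upper}, the leading term of $X_n$ is $f_n\ell_{\lambda^{(n)}}$ with $f_n\in R$.

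Pass to a subsequence along which all $\lambda^{(n)}$ lie in one cone, and each of their three coordinates in that cone is constant or strictly increasing. For $m<n$ in the subsequence, the difference $\mu=\lambda^{(n)}-\lambda^{(m)}$ lies in the cone, and the set $\{i \mid \mu_i\ne0\}$ does not depend on $m$ and $n$. Outside this set, the coordinates of $\lambda^{(m)}$ are constant. So the ring
$$R'=\{g(v^{\lambda^{(m)}}x) \mid g\in R_\mu\}$$
does not depend on $m$ and $n$ either.

The ring $R'$ is Noetherian, and $R$ is a finite $R'$-module. Hence $f_n\in\sum_{m<n}R'f_m$ for some $n$, with all indices in the subsequence. By Lemma \ref{lower} and \eqref{ell-mult}, some element of $\sum_{m<n}X_m\cA$ has the same leading term as $X_n$. Subtracting it from $X_n$ contradicts the choice of $X_n$.
\end{proof}

\section{Proof of Theorem \ref{support}}\label{proof-support}

\subsection{Shifting the support}

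\begin{proof}[Proof of Theorem \ref{support}(1)]
Let $p\in Z(I)$ be generic. We first show that $Y_0(p)=0$ for every $Y\in I$.

For $\nu\ne0$, the image of $\{(x,v^\nu x)\}$ in $T/W\times T/W$ is closed. It does not contain the image of $(p,p)$, because $p$ is generic. So there is $G=\sum\gamma_s\otimes\gamma_s'\in\Gamma\otimes\Gamma$ with $G(p,p)=1$, such that $G(x,v^\nu x)=0$ for every nonzero exponent $\nu$ of $Y$. Then
$$\sum\gamma_sY\gamma_s'=G(x,x)\,Y_0.$$
This element lies in $I\cap\Gamma$ by Lemma \ref{dressing}(2), so it vanishes at $p$.

Now let $X\in I$ and $\lambda\in\Lambda$. Write $-\lambda=\mu_1+\cdots+\mu_n$ with pairwise compatible $\mu_s\in\Phi_{k_s}$, and put $\nu_s=\lambda+\mu_1+\cdots+\mu_{s-1}$. The algebra $\Gamma$ separates the points $v^\nu p$. So we can choose $\gamma_s\in\Gamma$ equal to $1$ at $v^{\nu_s}p$, and equal to $0$ at $v^\nu p$ for all other $\nu$ in a large finite set. The element
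$$Y=X\gamma_1A_{k_1}\cdots\gamma_nA_{k_n}\in I$$
then satisfies
$$Y_0(p)=X_\lambda(p)\prod_{s=1}^nc_{\mu_s}(v^{\nu_s}p).$$
By \eqref{m-mult}, this is a nonzero multiple of $X_\lambda(p)\,m_{-\lambda}(v^\lambda p)$, which therefore vanishes. The last assertion follows because generic points are dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}(2)]
By $W$-symmetry we may assume that $\lambda=e_i+e_j$. Let $\gamma\in I\cap\Gamma$, and put $g=h_\lambda(x)\,\gamma(v^\lambda x)$. For every Laurent polynomial $F$, the element
$$\sum_{\mu,\mu'\in\Phi_k}F(u,z,u',z')\,r_\mu\,\gamma\,r_{\mu'}$$
is a sum of products $M_k(f)\gamma M_k(f')$, so it lies in $I$.

Take $F=f(u,z)(vu-u')(vz-z')$. It vanishes unless $\mu'=-\mu$, and then it equals $f(u,z)\{vu\}\{vz\}$. By \eqref{return} and \eqref{demazure}, our element is $(q/t)\,\partial(f(x_i,x_j)g)$. So $\partial(fg)\in I\cap\Gamma$ for all $f$, and these functions vanish at $p$. The identity
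$$g=\partial(x_ix_jg)-x_i^{-1}\partial(x_jg)-x_j^{-1}\partial(x_ig)+x_i^{-1}x_j^{-1}\partial(g)$$
now gives $g(p)=0$. As $h_\lambda(p)\ne0$, we conclude that $\gamma(v^\lambda p)=0$.
\end{proof}

\subsection{A rank one subalgebra}
Fix $i\ne k$, and write $A=A_k$, $B=B_i$ and $Y=M_k(u)$. Let $\cU$ be the subalgebra which they generate. The next lemma is a form of the $q$-Serre relations of \cite{AS2}; we include the computation.

\begin{lemma}\label{serre}
We have
$$vAB-BA=v\{v\}Y,\qquad vBY-YB=\{v\}A,\qquad vYA-AY=\{v\}B.$$
\end{lemma}
\begin{proof}
The first two relations follow from $BM_k(f)=M_k([u]f)$ and $M_k(f)B=M_k([vu]f)$.

For the third, note that $vYA-AY=M_k^{(2)}(vu-u')$. Only the terms with $a'=-a$ survive, and \eqref{def-r} gives
$$vYA-AY=-\sum_{a,b,b'}\frac{([\tau uz]-B_k)\,([\tau z'/(vu)]-B_k)}{\{u\}\{z\}\{z'\}}\ \delta^{(b+b')e_j}.$$
If $b'=b$, the numerator is invariant under $u\mapsto u^{-1}$, so the sum over $a$ vanishes. If $b'=-b$, then $\{z'\}=-\{vz\}$, and the numerator equals
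$$[(vuz)^2]-[\tau/v]\,B_k\,[vuz]+B_k^2+[t/q].$$
Summing over $a$ and then over $b$, we find
$$vYA-AY=\sum_{b=\pm1}\frac{B\,[vz]-[\tau/v]\,B_k}{\{z\}}=\{v\}B.\qedhere$$
\end{proof}

With $Y$ rescaled by $v^{1/2}$, these are the relations of the skein algebra of the one-holed torus. It is a standard consequence of them (see \cite{BP}) that
$$\Omega=ABY-A^2-vY^2-v^{-2}B^2$$
is central in $\cU$. Eliminating $Y$ from the first two relations gives
\begin{equation}\label{tridiagonal}
B^2A-[v]BAB+AB^2+\{v\}^2A=0.
\end{equation}

\begin{lemma}\label{no-singular}
No nonzero $\cU$-module is annihilated by an element of $\Sigma_i$.
\end{lemma}
\begin{proof}
Suppose that $L$ is such a module. Passing to a simple subquotient, we may assume that $L$ is simple. As $\cU$ has countable dimension, $\Omega$ acts on $L$ by a scalar $\omega$. We will use only the relations of Lemma \ref{serre}, which are preserved when the signs of $B$ and $Y$ are changed. So we may assume that $B$ has an eigenvalue of the form $[v^n]$.

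For $n\ge0$, let $L_n$ be the generalized eigenspace of $B$ with eigenvalue $[v^n]$, and put $L_{-1}=0$. Only finitely many $L_n$ are nonzero. The factorization
\begin{equation}\label{factor}
[\xi]^2-[v][\xi]\eta+\eta^2+\{v\}^2=(\eta-[v\xi])(\eta-[v\xi^{-1}])
\end{equation}
and \eqref{tridiagonal} show that $AL_n\subset L_{n-1}\oplus L_{n+1}$. In particular $L=\bigoplus L_n$. We write $A_{nm}$ and $Y_{nm}$ for the components of $A$ and $Y$ which map $L_m$ to $L_n$.

Let $e$ be the largest index with $L_e\ne0$. If $e=0$, then $A$ and $Y$ act by zero, and hence so does $B$. This is impossible, since $B$ has eigenvalue $2$. So $e\ge1$.

For $n\ge1$, there is an operator $U$ on $L_n$, polynomial in $B$, such that $[U]=B$ and $U-v^n$ is nilpotent. Let $m=n\pm1$. Apply \eqref{factor} to $A_{nm}$, with $\xi$ the left multiplication by $U$ and $\eta$ the right multiplication by $B$. The product of the two factors kills $A_{nm}$, and one of them is invertible. We obtain
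\begin{equation}\label{blocks}
A_{nm}B=[vU^{\pm1}]\,A_{nm},\qquad Y_{nm}=U^{\pm1}A_{nm}.
\end{equation}
Define operators on $L_n$ by
$$X_n^\pm=vU^{\pm1}A_{nm}A_{mn}-A_{nm}Y_{mn},\qquad m=n\pm1.$$
By \eqref{blocks}, the diagonal components of $vYA-AY=\{v\}B$ and of $\Omega=\omega$ read
$$X_n^++X_n^-=\{v\}B,\qquad U^{-1}X_n^++UX_n^-=-v\omega-v^{-1}B^2.$$
Solving these equations, and putting $\omega'=v\omega+[v]$, we get
\begin{equation}\label{solve}
\pm\{U\}X_n^\pm=\omega'+[vU^{\pm2}],\qquad n\ge1.
\end{equation}

Since $X_e^+=0$, we have $[vU^2]=-\omega'$ on $L_e$, and so $\omega'=-[v^{2e+1}]$. The function $[v\xi^2]$ has nonzero derivative at $\xi=v^e$. Hence $U$ is a scalar on $L_e$. It also follows from \eqref{solve} that $X_n^-$ is invertible for $1\le n\le e$, and that $X_n^+$ is invertible for $1\le n<e$. As $X_n^-$ factors through copies of $L_{n-1}$, the first fact implies that $L_1\ne0$.

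We claim that $U$ is a scalar on $L_n$ for $1\le n\le e$, and argue by descending induction. Let $n<e$, and suppose that $B$ is a scalar on $L_{n+1}$. Then \eqref{blocks} gives $([vU]-[v^{n+1}])A_{n,n+1}=0$, and hence $(U-v^n)A_{n,n+1}=0$. So $(U-v^n)X_n^+=0$. As $X_n^+$ is invertible, $U=v^n$ on $L_n$.

In particular $U=v$ on $L_1$, and \eqref{blocks} gives $A_{10}B=2A_{10}$. By the first relation of Lemma \ref{serre},
$$A_{10}Y_{01}=\frac{v[v]-2}{v^2-1}\,A_{10}A_{01}=A_{10}A_{01}.$$
Therefore $X_1^-=0$. This is a contradiction, since $X_1^-$ is invertible and $L_1\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}(3)]
Suppose that a proper ideal $I$ contains $s_1s_2s_3$ with $s_i\in\Sigma_i$. We may assume that $I$ is maximal. By the Ore condition,
$$I_i=\{X\in\cA \mid sX\in I\text{ for some }s\in\Sigma_i\}$$
is a two-sided ideal containing $I$. If $I_i=I$ for all $i$, we can cancel $s_1$, $s_2$ and $s_3$ in turn, and obtain $1\in I$. So $I_i=\cA$ for some $i$. Then an element of $\Sigma_i$ annihilates $\cA/I$, which contradicts Lemma \ref{no-singular}. Hence no proper ideal meets $\Sigma$.

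Finally, suppose that $I$ is proper and that $Z(I)$ has no regular point. Since $\CC$ is uncountable, each irreducible component of $Z(I)$ lies in one of the hypersurfaces $x_i=\pm v^n$. By the Nullstellensatz, $I\cap\Gamma$ then meets $\Sigma$, which we have just excluded.
\end{proof}

\end{document}
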